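\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for large data]{An inhomogeneous porous medium equation \\ with large data: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Muratori and Petitt for the equation $\rho u_t=\Delta(u^m)$, where $\rho$ is a measurable, possibly singular weight comparable to $|x|^{-\gamma}$ at infinity, $\gamma\in[0,2)$. The data may change sign and grow like $|x|^{(2-\gamma)/(m-1)}$ in an average sense. All the estimates in the original statements are recovered. The smoothing effect comes from one application of the mean value inequality for subharmonic functions, in place of Moser iteration. Uniqueness comes from one weighted energy estimate, in place of the duality method. Neither Sobolev inequalities nor strong solutions are needed.
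\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge3$ and $m>1$. This note concerns the Cauchy problem
\begin{equation}\label{wpme}
\begin{cases}
\rho\,u_t=\Delta(u^m) & \text{in } \R^N\times(0,T)\,,\\
u=u_0 & \text{on } \R^N\times\{0\}\,,
\end{cases}
\end{equation}
where $u^m$ stands for $|u|^{m-1}u$. The only assumption on the measurable density $\rho$ is that
\begin{equation}\label{weight}
k\,(1+|x|)^{-\gamma}\le\rho(x)\le K\,|x|^{-\gamma}\qquad\text{for a.e. } x\in\R^N\,,
\end{equation}
with $\gamma\in[0,2)$ and $k,K>0$. The equation describes nonlinear heat conduction in an inhomogeneous medium \cite{KR}; for integrable data see \cite{RV}.

When $\rho\equiv1$, B\'enilan, Crandall and Pierre \cite{BCP} solved \eqref{wpme} for data growing on average like $|x|^{2/(m-1)}$. For nonnegative solutions this rate cannot be exceeded \cite{AC}. Their proof rests on the Aronson--B\'enilan inequality \cite{AB}, which can be avoided by means of local energy estimates \cite{AD,AIS}. Muratori and Petitt \cite[Theorems 2.2 and 2.3]{MP} proved well-posedness under \eqref{weight}, with critical rate $|x|^{(2-\gamma)/(m-1)}$. Their key observation is that the weaker B\'enilan--Crandall inequality \cite{BC},
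\begin{equation}\label{BC}
\Delta u(t)^m\ge-\frac{\rho\,u(t)}{(m-1)\,t}\,,
\end{equation}
is enough. Their two theorems are used in the asymptotic analysis of \cite{MPQ}, and in the Widder theory of \cite{GMPS}, which also treats measure data and purely local smoothing estimates. We know of no proof of them other than the original one.

Existence is proved in \cite{MP} by a Moser iteration based on a weighted Sobolev inequality, followed by a comparison with nonlinear ODEs. The computations require the approximate solutions to be strong, a delicate fact in itself. Uniqueness is proved by regularizing the coefficients, solving dual problems on punctured balls and bounding normal derivatives with barriers. A further supersolution then controls the constructed solutions near $t=0$. We prove both theorems in full without any of these tools. The argument has three ingredients.
\begin{itemize}
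\item By \eqref{BC}, the function $u(t)^m$ becomes subharmonic in a ball once we subtract a multiple of the Newtonian potential of the mass \emph{contained in that ball}. The mean value inequality then gives the sharp $L^\infty$ bound at once.
\item The stability estimates need Kato's inequality only in time-integrated form. This form survives the limit in the implicit Euler scheme, so no time regularity is needed.
\item For two solutions $u,v$ with the same datum, $w=\int_0^t(u^m-v^m)\,ds$ solves $\Delta w=\rho\,(u-v)$. A weighted Dirichlet integral of $w$ satisfies a linear Gronwall inequality, and this yields uniqueness.
\end{itemize}

Each ingredient has precedents. The general plan of the existence proof, including the weighted $L^1$ estimates, is that of \cite{BCP,MP}. Combining \eqref{BC} with a Green function is the method of Bonforte and V\'azquez \cite{BV}, developed in \cite{BE,GMoP} among others. That method works with the potential of the whole solution, which is infinite at the critical growth, and our first ingredient is a localization of it. Mean value arguments based on the Aronson--B\'enilan inequality can be found in \cite[Chapter 9]{Vaz}, and potentials are used for the present equation in \cite{GMPS}. The treatment of the Euler scheme is classical \cite{BS,CL}. Testing with a time integral of $u^m-v^m$ goes back to Oleinik, Kalashnikov and Czou \cite{OKC}, see also \cite[Chapter 5]{Vaz}; here we localize it so as to reach the critical growth. Apart from textbook analysis, the only result we use without proof is the Crandall--Liggett theorem for abstract accretive operators. The blow-up results of \cite{MP}, which rest on a separate ODE analysis, are not considered.

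Section \ref{prelim} fixes the notation and states the two theorems, which are proved in Sections \ref{existence} and \ref{uniqueness}. Appendix \ref{app} contains two elementary properties of the norms.

\section{Preliminary material and statements of the main results}\label{prelim}

Throughout, $N\ge3$, $m>1$ and \eqref{weight} holds.

\subsection{Exponents and notation}
We set
\[
\sigma:=\frac{2-\gamma}{m-1}\,,\qquad \omega:=\sigma+N-\gamma\,,\qquad \theta:=\frac{2-\gamma}{N-\gamma}\,,\qquad \lambda:=\frac1{m-1+\theta}\,.
\]
The exponent $\lambda$ is called $\lambda_1$ in \cite{MP}. Note that
\begin{equation}\label{exponents}
\sigma+2-\gamma=\omega+2-N=m\sigma\,,\qquad (m-1)\lambda+\theta\lambda=1\,.
\end{equation}
We write $B_R(x)$ for open balls, and $B_R:=B_R(0)$. Spatial integrals with no domain are over $\R^N$. We abbreviate $L^p(\rho):=L^p(\R^N,\rho\,dx)$, and similarly for $L^1_\loc(\rho)$. Fix once and for all a smooth $\phi:[0,+\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$, and let $\phi_R(x):=\phi(|x|/R)$. Unless otherwise stated, $C$ is a positive constant that depends only on $N,m,\gamma,k,K$ and may change at each occurrence, while $C_\alpha$ may also depend on $\alpha$.

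\subsection{Functional setting}
For $r\ge1$ define, as in \cite{BCP,MP},
\begin{gather*}
\|f\|_{1,r}:=\sup_{R\ge r}R^{-\omega}\int_{B_R}|f|\,\rho\,dx\,,\qquad |f|_{1,r}:=\sup_{R\ge r}R^{-\omega}\int|f|\,\phi_R\,\rho\,dx\,,\\
\|f\|_{\infty,r}:=\sup_{R\ge r}R^{-\sigma}\,\|f\|_{L^\infty(B_R)}\,.
\end{gather*}
These norms are nonincreasing in $r$, different values of $r$ give equivalent norms, and
\[
\|f\|_{1,r}\le|f|_{1,r}\le2^\omega\|f\|_{1,r}\,,\qquad |f|_{1,r}\le\|f\|_{L^1(\rho)}\,,\qquad \|f\|_{1,r}\le C\,\|f\|_{\infty,r}\,.
\]
Let $X$ and $X_\infty$ be the spaces on which $\|\cdot\|_{1,1}$ and $\|\cdot\|_{\infty,1}$, respectively, are finite. Put
\[
\ell(f):=\lim_{r\to+\infty}\|f\|_{1,r}\,,\qquad X_0:=\{f\in X:\ \ell(f)=0\}\,.
\]
For $\alpha>\omega/2$ we also use the space $L^1(\Phi_\alpha)$, with norm
\[
\|f\|_{L^1(\Phi_\alpha)}:=\int|f|\,\Phi_\alpha\,\rho\,dx\,,\qquad\Phi_\alpha(x):=(1+|x|^2)^{-\alpha}\,.
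\]
It contains $X$, by Proposition \ref{technical}.

One pointwise inequality will be used repeatedly. We have $|f(x)|\le\|f\|_{\infty,r}\,(r\vee|x|)^\sigma$ a.e., and $(r\vee|x|)^{-\gamma}\le4\rho/k$ by \eqref{weight}. Hence, if $\|f\|_{\infty,r}\vee\|g\|_{\infty,r}\le A$, then
\begin{equation}\label{pointwise}
|f^m-g^m|\le\frac{4m}{k}\,A^{m-1}\,(r\vee|x|)^2\,|f-g|\,\rho\qquad\text{a.e.~in }\R^N\,.
\end{equation}

\subsection{Existence and uniqueness results}

\begin{den}\label{defsol}
A solution of \eqref{wpme} is a function $u\in C([0,T);L^1_\loc(\rho))$ such that $u(0)=u_0$, $u^m\in L^1_\loc(\R^N\times(0,T))$ and $\rho u_t=\Delta(u^m)$ in $\mathcal D'(\R^N\times(0,T))$.
\end{den}

By the continuity in time, the last requirement is equivalent to
\begin{equation}\label{weak}
\int[u(t)-u(s)]\,\psi\,\rho\,dx=\int_s^t\!\!\int u^m\,\Delta\psi\,dx\,dt'\qquad\forall\psi\in C_c^\infty(\R^N)\,,\quad 0<s<t<T\,.
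\end{equation}

\begin{thm}[Existence]\label{thm-exi}
There are $C_1,C_2,C_3>0$, depending only on $N,m,\gamma,k,K$, with the following properties. For $u_0\in X$ and $r\ge1$ let
\[
T(u_0):=\frac{C_1}{\ell(u_0)^{m-1}}\,,\qquad T_r(u_0):=\frac{C_1}{\|u_0\|_{1,r}^{m-1}}\,,
\]
with the convention $1/0=+\infty$. Then \eqref{wpme} has a solution $u$ with $T=T(u_0)$, called the constructed solution, such that:
\begin{enumerate}[\rm(a)]
\item $u\in C([0,T(u_0));L^1(\Phi_\alpha))$ for every $\alpha>\omega/2$, and for $0<t<T_r(u_0)$
\begin{equation}\label{bounds}
\|u(t)\|_{1,r}\le C_2\,\|u_0\|_{1,r}\,,\qquad\|u(t)\|_{\infty,r}\le C_3\,t^{-\lambda}\,\|u_0\|_{1,r}^{\theta\lambda}\,.
\end{equation}
\item Let $v$ be the constructed solution with datum $v_0\in X$, and $M:=\|u_0\|_{1,r}\vee\|v_0\|_{1,r}$. For $0<t<T_r(u_0)\wedge T_r(v_0)$ and $\alpha>\omega/2$,
\begin{align}
\|u(t)-v(t)\|_{L^1(\Phi_\alpha)}&\le\exp\!\big(C_\alpha\,r^2\,(M^{m-1}t)^{\theta\lambda}\big)\,\|u_0-v_0\|_{L^1(\Phi_\alpha)}\,,\label{stab1}\\
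|u(t)-v(t)|_{1,r}&\le\exp\!\big(C\,(M^{m-1}t)^{\theta\lambda}\big)\,|u_0-v_0|_{1,r}\,.\label{stab2}
\end{align}
If $u_0\le v_0$, then $u(t)\le v(t)$ for $0<t<T(u_0)\wedge T(v_0)$.
\item If $u_0\in X_0$, then $u\in C([0,+\infty);X)$ and
\[
\operatorname*{ess\,lim}_{|x|\to+\infty}\,|x|^{-\sigma}u(x,t)=0\qquad\forall t>0\,.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Uniqueness]\label{thm-uni}
Let $T\in(0,+\infty]$ and $u_0\in X$. Problem \eqref{wpme} has at most one solution in
\[
L^\infty_\loc((0,T);X_\infty)\cap L^\infty_\loc([0,T);X)\,.
\]
\end{thm}

Membership in this class is understood as local essential boundedness in time of the two norms. By \eqref{bounds} the constructed solutions belong to it, so they agree with those of \cite{MP} as long as both are defined.

\section{Existence}\label{existence}

\subsection{Outline of the strategy}
We first show that, for a function satisfying \eqref{BC}, the norm $\|\cdot\|_{\infty,r}$ is controlled by $\|\cdot\|_{1,r}$. We then solve \eqref{wpme} for data in
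\[
Y:=L^1(\rho)\cap L^\infty(\R^N)\,.
\]
For these solutions, a bound on $\|\cdot\|_{\infty,r}$ gives the stability estimates, and in particular it controls the growth of $\|\cdot\|_{1,r}$. A continuity argument closes the loop. General data are reached by truncation.

\subsection{The elliptic estimate}

\begin{pro}\label{elliptic}
Let $0\le u\in L^\infty(\R^N)$ satisfy $\Delta u^m\ge-\Lambda\,\rho\,u$ in $\mathcal D'(\R^N)$, with $\Lambda>0$. Then
\[
\|u\|_{\infty,r}\le C\left(\Lambda^\lambda\,\|u\|_{1,r}^{\theta\lambda}+\|u\|_{1,r}\right)\qquad\forall r\ge1\,.
\]
\end{pro}

\begin{proof}
The numbers $A:=\|u\|_{\infty,r}$ and $B:=\|u\|_{1,r}$ are finite, and we may assume that they are positive. Given $R\ge r$, let
\[
P(x):=c_N\int_{B_{2R}}|x-y|^{2-N}\,u(y)\,\rho(y)\,dy\,,
\]
with $c_N>0$ such that $-\Delta P=\rho u$ in $B_{2R}$. Then $u^m-\Lambda P$ is subharmonic in $B_{2R}$ in the sense of distributions. Since $P\ge0$, the mean value inequality gives
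\begin{equation}\label{meanvalue}
u(x)^m\le\Lambda\,P(x)+\frac1{|B_R|}\int_{B_R(x)}u^m\,dy\qquad\text{for a.e. }x\in B_R\,.
\end{equation}
By \eqref{pointwise} with $g=0$ and \eqref{exponents}, the last term is at most
\[
C\,A^{m-1}R^{2-N}\int_{B_{2R}}u\,\rho\,dy\le C\,A^{m-1}B\,R^{m\sigma}\,.
\]
To bound $P$, observe that for every $\delta>0$
\[
\int_{B_\delta(x)}|x-y|^{2-N}\,|y|^{-\gamma}\,dy\le2\int_{B_\delta}|y|^{2-N-\gamma}\,dy=C\,\delta^{2-\gamma}\,,
\]
as one sees by treating separately the regions $|y|\ge|x-y|$ and $|y|<|x-y|$. We split the integral defining $P$ at $|x-y|=\delta$ and choose $\delta=R\,(B/A)^{1/(N-\gamma)}$, obtaining
\[
P(x)\le C\left(A\,R^\sigma\,\delta^{2-\gamma}+B\,R^\omega\,\delta^{2-N}\right)=2C\,A^{1-\theta}B^\theta\,R^{m\sigma}\,.
\]
Divide \eqref{meanvalue} by $R^{m\sigma}$ and take the supremum over $x\in B_R$ and $R\ge r$:
\[
A^m\le C\left(\Lambda\,A^{1-\theta}B^\theta+A^{m-1}B\right).
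\]
Thus either $A^{m-1+\theta}\le2C\Lambda B^\theta$ or $A\le2CB$.
\end{proof}

\subsection{Approximate problems and \emph{a priori} estimates}

We use the Crandall--Liggett theorem in the following form (\cite[Theorem I]{CL} and its proof; see also \cite[Chapter 10]{Vaz}). \emph{Let $E$ be a Banach space and $\mathcal A:D\subset E\to E$. Suppose that, for every $h>0$,
\[
\|p-q\|\le\|p-q+h(\mathcal Ap-\mathcal Aq)\|\quad\forall p,q\in D\,,\qquad\overline D\subset(I+h\mathcal A)(D)\,.
\]
Then, for every $f\in\overline D$, the functions $t\mapsto(I+h\mathcal A)^{-\lceil t/h\rceil}f$ converge as $h\to0$, locally uniformly on $[0,+\infty)$, to a continuous curve starting at $f$.}

The next proposition is classical in substance. We prove it because $\rho$ is only measurable.

\begin{pro}\label{approx}
There are maps $S(t):Y\to Y$, $t\ge0$, such that for all $f,g\in Y$ the functions $u(t):=S(t)f$ and $v(t):=S(t)g$ satisfy:
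\begin{enumerate}[\rm(i)]
\item $u\in C([0,+\infty);L^1(\rho))$ solves \eqref{wpme} with datum $f$, and $|u|\le\|f\|_{L^\infty}$;
\item $S(t)(-f)=-S(t)f$, and $f\le g$ implies $u\le v$;
\item for all $t>0$ and all nonnegative $\psi\in C_c^\infty(\R^N)$,
\begin{equation}\label{kato}
\int|u(t)-v(t)|\,\psi\,\rho\,dx\le\int|f-g|\,\psi\,\rho\,dx+\int_0^t\!\!\int|u^m-v^m|\,|\Delta\psi|\,dx\,ds\,;
\end{equation}
\item if $f\ge0$, then \eqref{BC} holds in $\mathcal D'(\R^N)$ for every $t>0$.
\end{enumerate}
\end{pro}

\begin{proof}
\textsc{Step 1} (One Euler step). Consider the reflexive Banach space
\[
\mathcal V:=\{V\in L^{1+1/m}(\rho):\ \nabla V\in L^2(\R^N)\}\subset H^1_\loc(\R^N)\,.
\]
For $h>0$ and $f\in Y\subset L^{m+1}(\rho)$, the functional
\[
V\mapsto\frac h2\int|\nabla V|^2\,dx+\int\Big(\frac m{m+1}\,|V|^{1+1/m}-fV\Big)\rho\,dx
\]
is continuous, coercive and strictly convex on $\mathcal V$. So there is exactly one function $p=:J_hf$ such that $p^m\in\mathcal V$ and
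\begin{equation}\label{euler}
\int(p-f)\,\zeta\,\rho\,dx+h\int\langle\nabla p^m,\nabla\zeta\rangle\,dx=0\qquad\forall\zeta\in\mathcal V\,.
\end{equation}
By uniqueness, $J_h$ is odd and $J_h(\mu f)=\mu J_{\mu^{m-1}h}f$ for $\mu>0$. The choice $\zeta=(p^m-\|f\|_{L^\infty}^m)_+$ gives $p\le\|f\|_{L^\infty}$, hence $|p|\le\|f\|_{L^\infty}$ by oddness.

Let $q:=J_hg$ and $Z:=p^m-q^m$. Let $\psi\ge0$ either belong to $C_c^\infty(\R^N)$ or be identically $1$. Put $H_\varepsilon(s):=(s_+/\varepsilon)\wedge1$, and test the difference of the equations for $p$ and $q$ with $\zeta=H_\varepsilon(Z)\psi$. We have
\[
\int\langle\nabla Z,\nabla\zeta\rangle\,dx\ge\int H_\varepsilon(Z)\,\langle\nabla Z,\nabla\psi\rangle\,dx=-\int\Big(\int_0^ZH_\varepsilon\Big)\Delta\psi\,dx\ge-\int Z_+\,|\Delta\psi|\,dx\,.
\]
Since $Z$ and $p-q$ have the same sign, monotone convergence as $\varepsilon\to0$ gives
\begin{equation}\label{kato-h}
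\int(p-q)_+\,\psi\,\rho\,dx\le\int(f-g)_+\,\psi\,\rho\,dx+h\int(p^m-q^m)_+\,|\Delta\psi|\,dx\,.
\end{equation}
The case $\psi\equiv1$ shows that $J_h$ maps $Y$ into $Y$, preserves order and is a contraction in $L^1(\rho)$.

\smallskip
\textsc{Step 2} (The limit $h\to0$). For $L>0$, the set $Y_L:=\{f\in Y:|f|\le L\}$ is closed in $L^1(\rho)$. Let $D$ be the set of those $p\in Y_L$ for which $p^m\in\mathcal V$ and there is $\mathcal Ap\in Y$ with
\[
\int(\mathcal Ap)\,\zeta\,\rho\,dx=\int\langle\nabla p^m,\nabla\zeta\rangle\,dx\qquad\forall\zeta\in\mathcal V\,.
\]
Every $p\in Y_L$ with $p^m\in C_c^\infty(\R^N)$ lies in $D$, because $1/\rho$ is locally bounded. Such functions are dense in $Y_L$ (cut off and mollify $f^m$), so $\overline D=Y_L$. By Step 1, $J_h(p+h\mathcal Ap)=p$ for $p\in D$; moreover, for $f\in Y_L$ we have $J_hf\in D$ and $(I+h\mathcal A)J_hf=f$. The Crandall--Liggett theorem therefore applies in $E=L^1(\rho)$, and we define
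\[
S(t)f:=\lim_{h\to0}J_h^{\lceil t/h\rceil}f\,.
\]
Property (ii) is inherited from $J_h$. For (i) and (iii), sum over the time steps \eqref{euler} with $\zeta=\psi$, and \eqref{kato-h} together with its version with $f$ and $g$ exchanged. Then let $h\to0$. The powers converge in $L^1_\loc$ because the iterates are uniformly bounded.

Finally, the scaling of $J_h$ gives $S(t)(\mu f)=\mu S(\mu^{m-1}t)f$. If $f\ge0$ and $\mu>1$, then (ii) yields $u(t)\le\mu\,u(\mu^{m-1}t)$. So by \eqref{weak}, for nonnegative $\psi\in C_c^\infty(\R^N)$,
\[
\int_t^{\mu^{m-1}t}\!\!\int u^m\,\Delta\psi\,dx\,ds\ge\Big(\frac1\mu-1\Big)\int u(t)\,\psi\,\rho\,dx\,.
\]
Dividing by $(\mu^{m-1}-1)\,t$ and letting $\mu\to1$ proves (iv).
\end{proof}

\begin{lem}\label{gronwall}
Let $f,g\in Y$, $r\ge1$ and $z(t):=S(t)f-S(t)g$. Suppose that, for some $Q,\tau>0$,
\[
\|S(t)f\|_{\infty,r}\vee\|S(t)g\|_{\infty,r}\le Q\,t^{-\lambda}\qquad\forall t\in(0,\tau]\,.
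\]
Then, for $t\in[0,\tau]$ and $\alpha>\omega/2$,
\begin{align}
\|z(t)\|_{L^1(\Phi_\alpha)}&\le\exp\!\big(C_\alpha\,r^2\,Q^{m-1}t^{\theta\lambda}\big)\,\|f-g\|_{L^1(\Phi_\alpha)}\,,\label{gr1}\\
|z(t)|_{1,r}&\le\exp\!\big(C\,Q^{m-1}t^{\theta\lambda}\big)\,|f-g|_{1,r}\,.\label{gr2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{kato}, \eqref{pointwise} and \eqref{exponents},
\[
\int|z(t)|\,\psi\,\rho\,dx\le\int|f-g|\,\psi\,\rho\,dx+C\,Q^{m-1}\int_0^ts^{\theta\lambda-1}\int|z(s)|\,(r\vee|x|)^2\,|\Delta\psi|\,\rho\,dx\,ds\,.
\]
For $\psi=\phi_R\Phi_\alpha$ with $R\ge1$, we have $(r\vee|x|)^2|\Delta\psi|\le C_\alpha r^2\Phi_\alpha$. Letting $R\to+\infty$ and applying Gronwall's lemma gives \eqref{gr1}.

For $\psi=\phi_R$ with $R\ge r$, we have $(r\vee|x|)^2|\Delta\psi|\le C\chi_{B_{2R}}$, so the innermost integral is at most $CR^\omega|z(s)|_{1,r}$. Divide by $R^\omega$, take the supremum over $R\ge r$ and apply Gronwall's lemma to get \eqref{gr2}. In both cases the norm of $z(t)$ is continuous in $t$, by Proposition \ref{approx}(i).
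\end{proof}

\begin{pro}\label{apriori}
There are $C_1,C_2,C_3>0$, depending only on $N,m,\gamma,k,K$, such that if $f\in Y$, $r\ge1$, $M>0$ and $\|f\|_{1,r}\le M$, then
\[
\|S(t)f\|_{1,r}\le C_2\,M\,,\qquad\|S(t)f\|_{\infty,r}\le C_3\,t^{-\lambda}M^{\theta\lambda}\qquad\forall t\in(0,C_1M^{1-m}]\,.
\]
\end{pro}

\begin{proof}
By Proposition \ref{approx}(ii) we have $|S(t)f|\le S(t)|f|$, so we may assume $f\ge0$. Let $u(t):=S(t)f$ and $C_2:=2^{\omega+1}$. Since $t\mapsto\|u(t)\|_{1,r}$ is continuous, there is a largest $\tau\in(0,M^{1-m}]$ such that $\|u(t)\|_{1,r}\le C_2M$ on $[0,\tau]$. For $0<t\le\tau$ we have $M\le t^{-\lambda}M^{\theta\lambda}$ by \eqref{exponents}. Hence \eqref{BC} and Proposition \ref{elliptic} give
\[
\|u(t)\|_{\infty,r}\le C\left(t^{-\lambda}M^{\theta\lambda}+M\right)\le C_3\,t^{-\lambda}M^{\theta\lambda}\,.
\]
It remains to bound $\tau$ from below. If $\tau<M^{1-m}$, then the maximality of $\tau$ and \eqref{gr2} with $g=0$ yield
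\[
2^{\omega+1}M=\|u(\tau)\|_{1,r}\le\exp\!\big(C\,(M^{m-1}\tau)^{\theta\lambda}\big)\,2^\omega M\,.
\]
In either case $M^{m-1}\tau\ge C_1:=1\wedge(C^{-1}\log2)^{1/(\theta\lambda)}$.
\end{proof}

\subsection{Proof of existence}

Call a sequence $\{f_n\}\subset Y$ \emph{admissible} for $u_0\in X$ if $|f_n|\le|u_0|$ and $f_n\to u_0$ a.e. An example is given by the truncations $f_n=[(-n)\vee(u_0\wedge n)]\,\chi_{B_n}$.

\begin{proof}[Proof of Theorem \ref{thm-exi}]
(a) Let $\{f_n\}$ be admissible and $u_n(t):=S(t)f_n$. By Proposition \ref{apriori}, for every $r\ge1$ each $u_n$ satisfies \eqref{bounds} on $(0,T_r(u_0))$. (If $u_0=0$, then $u_n=0$.) By dominated convergence $f_n\to u_0$ in $L^1(\Phi_\alpha)$. So \eqref{gr1} shows that $\{u_n\}$ is a Cauchy sequence in $C([0,\tau];L^1(\Phi_\alpha))$ for every $\tau<T_r(u_0)$. As $T_r(u_0)\uparrow T(u_0)$ when $r\to+\infty$, we obtain a limit
\[
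u\in C([0,T(u_0));L^1(\Phi_\alpha))\,,\qquad u(0)=u_0\,.
\]
It does not depend on $\alpha$. It does not depend on the admissible sequence either, since two such sequences can be interlaced. The bounds \eqref{bounds} pass to the limit by Proposition \ref{technical}(1). The $u_n$ are uniformly bounded on compact subsets of $\R^N\times(0,T(u_0))$, so $u_n^m\to u^m$ in $L^1_\loc$ there, and $u$ is a solution.

(b) Let $f_n$ and $g_n$ be the truncations of $u_0$ and $v_0$. Then $|f_n-g_n|\le|u_0-v_0|$, and $f_n\le g_n$ if $u_0\le v_0$. Apply Lemma \ref{gronwall} with $Q=C_3M^{\theta\lambda}$ and Proposition \ref{approx}(ii). Then let $n\to\infty$, using Proposition \ref{technical}(1) for \eqref{stab2}.

(c) Fix $\tau>0$. For all large $r$ we have $T_r(u_0)>\tau$, so for $s,t\in[0,\tau]$
\[
\|u(t)-u(s)\|_{1,1}\le\int_{B_r}|u(t)-u(s)|\,\rho\,dx+2C_2\,\|u_0\|_{1,r}\,.
\]
Letting first $s\to t$ and then $r\to+\infty$ proves continuity in $X$. Finally, for $t>0$ and large $r$, \eqref{bounds} gives $|x|^{-\sigma}|u(x,t)|\le C_3t^{-\lambda}\|u_0\|_{1,r}^{\theta\lambda}$ for a.e.~$|x|\ge r$. The right-hand side tends to $0$ as $r\to+\infty$.
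\end{proof}

\section{Uniqueness}\label{uniqueness}

We first compare a solution that stays bounded in $X_\infty$ directly with the approximations $S(t)f_n$. These are bounded functions, so no barrier is needed near $t=0$.

\begin{pro}\label{identify}
Let $u$ solve \eqref{wpme} with $u_0\in X_\infty$, and let $0<\tau<T\wedge T_1(u_0)$. If $\|u(t)\|_{\infty,1}\le L$ for all $t\in[0,\tau]$, then $u$ coincides with the constructed solution on $[0,\tau]$.
\end{pro}

\begin{proof}
In this proof $C$ may also depend on $L$ and $\tau$, but not on $n$ or $t$. The sequence $f_n:=u_0\chi_{B_{2n}}$ is admissible. Let $u_n(t):=S(t)f_n$ and, omitting the index $n$,
\[
z:=u-u_n\,,\qquad Z:=u^m-u_n^m\,,\qquad w(t):=\int_0^tZ\,ds\,.
\]
By the hypothesis and Proposition \ref{approx}(i),
\begin{equation}\label{crude}
|u|\vee|u_n|\le L\,(2n)^\sigma\qquad\text{in }B_{2n}\times(0,\tau)\,.
\end{equation}
Since $z(0)=0$ in $B_{2n}$, letting $s\to0$ in \eqref{weak} gives $\Delta w(t)=\rho\,z(t)$ in $\mathcal D'(B_{2n})$. By Proposition \ref{apriori}, $\|u(t)\|_{\infty,1}\vee\|u_n(t)\|_{\infty,1}\le Ct^{-\lambda}$ on $(0,\tau]$. So \eqref{pointwise} and $zZ\ge0$ imply
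\begin{equation}\label{coercive}
Z^2\le b(t)\,(1+|x|)^2\,zZ\,\rho\,,\qquad b(t):=C\,t^{\theta\lambda-1}\in L^1(0,\tau)\,.
\end{equation}

\smallskip
\textsc{Step 1} (The energy identity). We claim that, for every Lipschitz function $\psi$ supported in $\overline B_n$ and every $t\in[0,\tau]$,
\begin{equation}\label{energy}
E(t):=\int|\nabla w(t)|^2\,\psi^2\,dx=-\int_0^t\!\!\int\Big(2\,zZ\,\rho\,\psi^2+4\,Z\,\psi\,\langle\nabla w,\nabla\psi\rangle\Big)\,dx\,ds\,.
\end{equation}
Let the subscript $\varepsilon$ denote mollification in $x$. For nonnegative $\eta\in C_c^\infty(B_{2n})$ and small $\varepsilon$,
\[
\int|\nabla w_\varepsilon|^2\,\eta\,dx=\frac12\int w_\varepsilon^2\,\Delta\eta\,dx-\int w_\varepsilon\,(\rho z)_\varepsilon\,\eta\,dx\,.
\]
By \eqref{crude} the right-hand side is bounded uniformly in $\varepsilon$ and $t$. Thus, for fixed $n$, $\nabla w(t)$ is bounded in $L^2_\loc(B_{2n})$. Since $\partial_tw_\varepsilon=Z_\varepsilon$ and $\Delta w_\varepsilon=(\rho z)_\varepsilon$, one integration by parts gives \eqref{energy} with $w_\varepsilon,Z_\varepsilon,(\rho z)_\varepsilon$ in place of $w,Z,\rho z$. At each time, on $B_n$, we have $\nabla w_\varepsilon\to\nabla w$ in $L^2$, $(\rho z)_\varepsilon\to\rho z$ in $L^1$, and $Z_\varepsilon\to Z$ boundedly a.e. The claim follows by dominated convergence.

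\smallskip
\textsc{Step 2} (Choice of the weight). Let $2\beta:=(m+1)\sigma+N+1$ and
\[
\psi:=\big[(1+|x|)^{-\beta}-(1+n)^{-\beta}\big]_+\,,\qquad\text{so that}\qquad(1+|x|)\,|\nabla\psi|\le\beta\,(\psi+n^{-\beta})\,\chi_{B_n}\,.
\]
By Young's inequality and \eqref{coercive},
\begin{align*}
4\,|Z|\,\psi\,|\nabla w|\,|\nabla\psi|&\le4\beta^2\,b\,|\nabla w|^2\psi^2+\frac{Z^2\,|\nabla\psi|^2}{\beta^2\,b}\\
&\le4\beta^2\,b\,|\nabla w|^2\psi^2+2\,zZ\,\rho\,\big(\psi^2+n^{-2\beta}\chi_{B_n}\big)\,.
\end{align*}
When we insert this in \eqref{energy}, the terms $2\,zZ\rho\,\psi^2$ cancel. Using \eqref{crude}, we are left with
\[
E(t)\le4\beta^2\int_0^tb\,E\,ds+2\,n^{-2\beta}\int_0^\tau\!\!\int_{B_n}zZ\,\rho\,dx\,ds\le4\beta^2\int_0^tb\,E\,ds+\frac Cn\,.
\]
Gronwall's lemma gives $E(t)\le C/n$. On any fixed ball $\psi$ stays bounded away from zero as $n\to\infty$, so $\nabla w(t)\to0$ in $L^2$ of that ball. Therefore $\rho\,[u(t)-u_n(t)]=\Delta w(t)\to0$ in the sense of distributions. Since $u_n(t)$ converges in $L^1_\loc(\rho)$ to the constructed solution, the proof is complete.
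\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uni}]
Let $u,v$ be two such solutions, and fix $T'\in(0,T)$ and $\alpha>\omega/2$. By continuity in $L^1_\loc(\rho)$ and Proposition \ref{technical}(1), the assumed bounds hold at every time. So there is $M>0$ with $\|u(t)\|_{1,1}\vee\|v(t)\|_{1,1}\le M$ on $[0,T']$, and both solutions are bounded in $X_\infty$ on $[\varepsilon,T']$ for every $\varepsilon>0$.

Set $T^*:=C_1M^{1-m}$, and take $0<t<T^*\wedge T'$ and $0<\varepsilon<T'-t$. By Proposition \ref{identify}, on $[0,t]$ the functions $u(\varepsilon+\cdot)$ and $v(\varepsilon+\cdot)$ are the constructed solutions with data $u(\varepsilon)$ and $v(\varepsilon)$. Hence \eqref{stab1} gives
\[
\|u(t+\varepsilon)-v(t+\varepsilon)\|_{L^1(\Phi_\alpha)}\le\exp\!\big(C_\alpha C_1^{\theta\lambda}\big)\,\|u(\varepsilon)-v(\varepsilon)\|_{L^1(\Phi_\alpha)}\,.
\]
As $\varepsilon\to0$, the difference $u(\varepsilon)-v(\varepsilon)$ stays bounded in $X$ and tends to $0$ in $L^1_\loc(\rho)$. By Proposition \ref{technical}(2) the right-hand side tends to $0$, and so $u(t)=v(t)$. Restarting from the times $T^*/2,\,T^*,\,3T^*/2,\dots$, we cover $[0,T')$ in finitely many steps. Since $T'$ is arbitrary, $u=v$.
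\end{proof}

\appendix
\section{Two properties of the norms}\label{app}

\begin{pro}\label{technical}
Let $r\ge1$ and $\alpha>\omega/2$.
\begin{enumerate}[\rm(1)]
\item The norms $\|\cdot\|_{1,r}$, $|\cdot|_{1,r}$ and $\|\cdot\|_{\infty,r}$ are lower semicontinuous with respect to convergence in $L^1_\loc(\rho)$.
\item We have $X\subset L^1(\Phi_\alpha)$. A sequence that is bounded in $X$ and tends to $0$ in $L^1_\loc(\rho)$ tends to $0$ in $L^1(\Phi_\alpha)$.
\end{enumerate}
\end{pro}

\begin{proof}
The first two norms are suprema of continuous seminorms. For the third, pass to an a.e.~convergent subsequence along which the lower limit is attained. This proves (1). Both claims in (2) follow from the tail bound
\[
\int_{\R^N\setminus B_R}|f|\,\Phi_\alpha\,\rho\,dx\le\sum_{j\ge0}(2^jR)^{-2\alpha}\,(2^{j+1}R)^\omega\,\|f\|_{1,1}=C_\alpha\,R^{\omega-2\alpha}\,\|f\|_{1,1}\,,
\]
which holds for every $R\ge1$.
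\end{proof}

\end{document}
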